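\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\db}{\bar\partial_b}
\newcommand{\ol}{\overline}

\begin{document}

\title{A short proof of the stability of embeddings\\ of compact $2$-concave CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, with a smaller loss of regularity, of
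Laurent-Thi\'ebaut's theorem that a compact $2$-concave CR submanifold $M$ of a
complex manifold $X$ with $H^{0,1}(M,T_{1,0}X|_M)=0$ stays embeddable in $X$
under small horizontal perturbations. The original statement also claims that
the vanishing hypothesis can be dropped when $X$ is a projective space. We show
that this claim is false.
\end{abstract}

{\let\thefootnote\relax\footnotetext{\emph{A.M.S. Classification}: 32V30,
32V05, 32V20. \emph{Key words}: CR structures, embeddings, subelliptic
estimates.}}

When the CR structure of a compact submanifold of a complex manifold $X$ is
slightly changed, one may ask whether the new structure is again induced by an
embedding in $X$. The question goes back to Tanaka \cite{Ta} and Hamilton
\cite{Ha} for hypersurface type. In higher codimension, Polyakov \cite{Po}
answered it by a Nash--Moser iteration for generic, regular $3$-concave
submanifolds with $H^{0,1}(M,T_{1,0}X|_M)=0$.

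Laurent-Thi\'ebaut \cite[Theorem 1]{LT} considered $2$-concave manifolds and
horizontal perturbations, those which keep the complex tangent bundle. Her
theorem asserts that a perturbation which is small in $\cC^{l+3}$ has a
$\cC^l$ embedding in $X$ under either of two hypotheses:
\[
\text{(a)}\quad H^{0,1}(M,T_{1,0}X|_M)=0,
\qquad\qquad\text{(b)}\quad X\text{ is a projective space.}
\]
Our first result proves case (a) in full, with two derivatives fewer.

\begin{mainthm}\label{main}
Let $M$ be a smooth compact $2$-concave CR manifold and $\cE_0:M\to X$ a smooth
CR embedding in a complex manifold. Suppose that
$H^{0,1}(M,\cE_0^*T_{1,0}X)=0$, and let $l\ge1$ be an integer. There is
$\delta>0$ such that every CR structure on $M$ which is a horizontal
perturbation given by a form $\Phi\in\cC^{l+1}_{0,1}(M,H_{1,0})$ with
$\|\Phi\|_{\cC^{l+1}}<\delta$ has a CR embedding of class $\cC^l$ in $X$.
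\end{mainthm}

Case (b) cannot be proved, because it is false, even for Levi nondegenerate
manifolds of hypersurface type.

\begin{mainthm}\label{counter}
There is a smooth compact $9$-dimensional CR submanifold of a projective space,
of hypersurface type and Levi signature $(2,2)$, with the following property.
It has smooth integrable horizontal perturbations, arbitrarily small in
$\cC^\infty$, which admit no $\cC^1$ CR embedding in any $\CP^N$.
\end{mainthm}

Without (a), what we prove is that a candidate embedding always exists and that
it is CR exactly when a finite-dimensional obstruction vanishes
(Theorem~\ref{general}). Brinkschulte, Hill and Nacinovich \cite{BHN} have a
positive result for projective manifolds, for families of structures which
agree to infinite order along a positive divisor. The application of (b) to
quadrics given in \cite{LT} remains true.

\begin{maincor}\label{quadric}
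Let $a,b\ge2$, $l\ge1$ and
\[
Q=\{[z':z'']\in\CP^{a+b+1}\mid z'\in\C^{a+1},\ z''\in\C^{b+1},\ |z'|=|z''|\}.
\]
Every CR structure of class $\cC^{l+3}$ on $Q$ which is close enough in
$\cC^{l+3}$ to the standard one has a CR embedding of class $\cC^l$ in
$\CP^{a+b+1}$.
\end{maincor}

The argument for (a) in \cite{LT} uses local generic embeddability, local and
global homotopy formulas for $\db$, and sharp anisotropic H\"older estimates
for them in degrees one and two. We need none of these. Let $\omega$ measure
the failure of a map $M\to X$ to be CR for the new structure. Instead of the
overdetermined equation $\omega=0$, we solve $\db^*\omega=0$. For a suitable
metric its linearization is a sum of squares of vector fields, so the ordinary
implicit function theorem applies. Integrability then makes $\db\omega$ small
compared with the horizontal derivatives of $\omega$, and an $L^2$ estimate
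forces $\omega=0$. The only subelliptic results we quote are the general
theorems of H\"ormander, Rothschild--Stein and Kohn--Nirenberg stated in
Section~\ref{s2}.

Several of the ideas are borrowed. Solving a determined equation first and
removing the error by integrability is Kuranishi's method \cite{Ku}. Metrics
with trace-free Levi forms come from Hill and Nacinovich \cite{HN}. The $L^2$
estimate is known, see Shaw and Wang \cite{SW}; we prove it for completeness.
The observation that horizontality makes Nash--Moser iteration unnecessary, and
the use of Gray's theorem for quadrics, are from \cite{LT}.

Section~\ref{s1} fixes the notation and the metric, and Section~\ref{s2}
contains the linear estimates. Theorem~\ref{main} is proved in
Section~\ref{s3}. Section~\ref{s4}, on projective spaces, proves
Theorem~\ref{counter} and Corollary~\ref{quadric}.

\section{CR structures and their perturbations}\label{s1}

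Let $H_{0,1}\subset T_\C M$ be the CR structure, $n$ its rank,
$H_{1,0}=\ol{H_{0,1}}$ and $H=H_{1,0}\oplus H_{0,1}$. Sections of $H$ are
called \emph{horizontal}. A real covector $\xi$ is \emph{characteristic} if it
vanishes on $H$. Its Levi form is the Hermitian form
$L\mapsto i\xi([L,\ol L])$ on $H_{1,0}$. The manifold is \emph{$2$-concave} if
this form has at least two negative eigenvalues for every characteristic
$\xi\ne0$. In that case no such $\xi$ annihilates all brackets of horizontal
fields, so
\begin{equation}\label{step2}
H+[H,H]=T_\C M .
\end{equation}

A $\cC^1$ embedding $F:M\to X$ is a \emph{CR embedding} if the kernel of
$(dF)^{1,0}:T_\C M\to T_{1,0}X$ equals $H_{0,1}$ at every point. The
\emph{horizontal perturbation} given by a small $(0,1)$-form $\Phi$ with values
in $H_{1,0}$ is
\[
H^\Phi_{0,1}=\{\ol L-\Phi(\ol L)\mid \ol L\in H_{0,1}\}.
\]
It is a CR structure when it is closed under brackets, and we then call $\Phi$
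\emph{integrable}.

Until the end of Section~\ref{s3}, $M$ is compact and $2$-concave, $\cE_0$ is a
smooth CR embedding in $X$, and $E=\cE_0^*T_{1,0}X$. Trivialize $E$ locally by
holomorphic coordinates of $X$. Let $\ol L_1,\dots,\ol L_n$ be a local frame of
$H_{0,1}$, with $[\ol L_j,\ol L_k]=\sum_m c_{jk}^m\ol L_m$. For a section $u$
of $E$ and an $E$-valued $(0,1)$-form $\omega$ with components
$\omega_j=\omega(\ol L_j)$,
\begin{equation}\label{dbar}
(\db u)_j=\ol L_ju,\qquad
(\db\omega)_{jk}=\ol L_j\omega_k-\ol L_k\omega_j-\sum_m c_{jk}^m\omega_m .
\end{equation}
The group $H^{0,1}(M,E)$ is the cohomology of this complex on smooth forms.

\begin{lem}\label{metric}
There is a Hermitian metric on $H_{1,0}$ such that $\sum_j[L_j,\ol L_j]$ is
horizontal for every local orthonormal frame $L_1,\dots,L_n$.
\end{lem}

\begin{proof}
The Levi forms at $x$ make up a vector space $V_x$ which contains no nonzero
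positive semidefinite form. By the separation theorem, some linear functional
vanishes on $V_x$ and is positive on all nonzero positive semidefinite forms.
The $V_x$ form a smooth bundle, since the Levi form determines $\xi$. Hence
such functionals can be chosen smoothly near $x$, and then globally by a
partition of unity. A functional with this positivity is the trace with respect
to a Hermitian metric. For that metric $\xi(\sum_j[L_j,\ol L_j])=0$ for all
characteristic $\xi$.
\end{proof}

We fix this metric, a Hermitian metric on $X$ and a smooth positive density on
$M$. All frames $L_j$ are orthonormal from now on, so that
$\db^*\omega=-\sum_jL_j\omega_j$ up to terms of order zero. Write
$L_j=Y_j+iY_{n+j}$ with $Y_1,\dots,Y_{2n}$ real. Since
$L_j\ol L_j=Y_j^2+Y_{n+j}^2+\frac12[L_j,\ol L_j]$, Lemma~\ref{metric} shows
that on sections of $E$
\begin{equation}\label{box}
\Box:=\db^*\db=-\sum_iY_i^2+\sum_iA_iY_i+A_0 ,
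\end{equation}
with smooth matrices $A_i$, $A_0$.

\section{Estimates for the unperturbed structure}\label{s2}

We write $\|\cdot\|$ for the $L^2$ norm and $W^{s,p}$ for the usual Sobolev
spaces. Besides the elementary calculus of pseudodifferential operators, we use
two classical results.

\medskip\noindent\textbf{(A)} (H\"ormander \cite{Ho}; Rothschild--Stein
\cite[Theorem 16]{RS}.) \emph{Let $Y_i$ be finitely many smooth real vector
fields on an open subset of $\R^d$ which, with their first brackets, span every
tangent space. Let $1<p<\infty$. There is $s>0$ such that, for smooth $v$
supported in a fixed compact set,}
\[
\|v\|_{W^{s,2}}\le C\Big(\sum_i\|Y_iv\|+\|v\|\Big),\qquad
\|Y_jY_kv\|_{L^p}\le C\Big(\Big\|\sum_iY_i^2v\Big\|_{L^p}+\|v\|_{L^p}\Big).
\]

\noindent\textbf{(B)} (Kohn--Nirenberg \cite{KN}.) \emph{Let $D$ be a
first-order differential operator between Hermitian vector bundles over a
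compact manifold without boundary. Suppose that
$\|u\|_{W^{s,2}}\le C(\|Du\|+\|u\|)$ for some $s>0$ and all smooth $u$. Then
the $L^2$ solutions of $Du=0$ are smooth and form a finite-dimensional space,
and $D^*D$ maps the smooth sections onto the smooth sections orthogonal to this
space.}

\medskip
Global norms are formed from local ones with a fixed finite partition of unity.

\subsection{The $L^2$ estimate}

Set $\|u\|_H=\|u\|+\sum_i\|Y_iu\|$.

\begin{prop}\label{L2}
For smooth sections $u$ and smooth $(0,1)$-forms $\omega$ with values in $E$,
\[
\|u\|_H\le C(\|\db u\|+\|u\|),\qquad
\|\omega\|_H\le C(\|\db\omega\|+\|\db^*\omega\|+\|\omega\|).
\]
\end{prop}

\begin{proof}
We use local unitary frames of $E$, which changes only terms of order zero. For
$v$ with compact support in a chart, integration by parts gives
\begin{equation}\label{parts}
\|L_jv\|^2-\|\ol L_jv\|^2=\langle[L_j,\ol L_j]v,v\rangle+O(\|v\|\,\|v\|_H).
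\end{equation}
After summation over $j$, the whole right side is $O(\|v\|\,\|v\|_H)$ by
Lemma~\ref{metric}. Therefore
\begin{equation}\label{half}
\|v\|_H\le C\Big(\sum_j\|\ol L_jv\|+\|v\|\Big),
\end{equation}
which gives the first estimate.

For the second, fix $(x_0,\xi_0)\in T^*M$ with $\xi_0\neq0$. Let $w=\Psi\omega$,
where $\Psi$ is a scalar classical pseudodifferential operator of order zero,
compactly supported in a chart and microsupported in a small conic
neighborhood of $(x_0,\xi_0)$. Denote by $\mathcal R$ any term which is
$O(\|\omega\|\,\|\omega\|_H)$. Commutators of $\Psi$ with first-order operators
are bounded on $L^2$, so $\|w\|_H\le C\|\omega\|_H$ and
\[
q(w):=\sum_{j<k}\|\ol L_jw_k-\ol L_kw_j\|^2+\Big\|\sum_jL_jw_j\Big\|^2
\le C(\|\db\omega\|+\|\db^*\omega\|+\|\omega\|)^2 .
\]
Expanding and integrating by parts,
\[
q(w)=\sum_{j,k}\|\ol L_jw_k\|^2+\operatorname{Re}\langle\Lambda w,w\rangle+\mathcal R,
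\qquad (\Lambda w)_j=\sum_k[L_k,\ol L_j]w_k .
\]
We claim that, for some $\varepsilon>0$,
\begin{equation}\label{claim}
q(w)\ge\varepsilon\sum_{j,k}\|\ol L_jw_k\|^2+\mathcal R .
\end{equation}

If $\xi_0$ is not characteristic, some $Y_i$ is elliptic at $(x_0,\xi_0)$. Then
$\|w\|_{W^{1,2}}\le C\|\omega\|_H$, so $\langle\Lambda w,w\rangle=\mathcal R$
and \eqref{claim} holds.

If $\xi_0$ is characteristic, the Hermitian principal symbol
$\big(i\xi([L_k,\ol L_j])\big)_{jk}$ of $\Lambda$ is, at $(x_0,\xi_0)$, the
matrix of the Levi form. Choose the frame so that it is diagonal there, with
entries $\lambda_1\le\lambda_2\le\dots\le\lambda_n$. By $2$-concavity,
$\lambda_2<0$. Dropping $\|L_jv\|^2$ from \eqref{parts} for $j=1,2$, we get
\[
q(w)\ge\varepsilon\sum_{j,k}\|\ol L_jw_k\|^2
+\operatorname{Re}\langle\Lambda'w,w\rangle+\mathcal R,
\]
where
$\Lambda'=\Lambda-(1-\varepsilon)\big([L_1,\ol L_1]+[L_2,\ol L_2]\big)I$.
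The least eigenvalue of the symbol $\lambda'$ of $\Lambda'$ at $(x_0,\xi_0)$ is
$\varepsilon\lambda_1-(1-\varepsilon)\lambda_2$, which is positive for small
$\varepsilon$. We may thus assume $\lambda'>0$ on the microsupport of $\Psi$.
If $\psi$ is the principal symbol of $\Psi$ and $S$ has principal symbol
$\psi\sqrt{\lambda'}$, then $\Psi^*\Lambda'\Psi-S^*S$ has order zero. Hence
$\operatorname{Re}\langle\Lambda'w,w\rangle\ge-C\|\omega\|^2$, and
\eqref{claim} follows.

By \eqref{half} and \eqref{claim},
\[
\|\Psi\omega\|_H^2\le
C\big(\|\db\omega\|^2+\|\db^*\omega\|^2+\|\omega\|\,\|\omega\|_H\big).
\]
Take finitely many such $\Psi$ whose principal symbols add up to $1$. Their sum
differs from the identity by an operator of order $-1$, so $\|\omega\|_H^2$
satisfies the same bound. Absorbing the last term ends the proof.
\end{proof}

By \eqref{step2}, (A) and Proposition~\ref{L2}, statement (B) applies to $\db$
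on sections and to $(\db,\db^*)$ on $(0,1)$-forms. Their kernels, which we call
$K$ and $\cH$, are finite-dimensional spaces of smooth sections. Let $\Pi$ be
the orthogonal projection on $\cH$. The elements of $\cH$ are closed and
orthogonal to exact forms, so
\begin{equation}\label{vanish}
H^{0,1}(M,E)=0\quad\Longrightarrow\quad\cH=0 .
\end{equation}

\begin{cor}\label{coercive}
For every $E$-valued $(0,1)$-form $\omega$ of class $W^{1,2}$,
\[
\|\omega\|_H\le C(\|\db\omega\|+\|\db^*\omega\|+\|\Pi\omega\|).
\]
\end{cor}

\begin{proof}
By density it is enough to consider smooth forms. If the estimate fails, there
is a sequence with $\|\omega\|_H=1$ along which the right side tends to $0$. By
(A) and Rellich's theorem a subsequence converges in $L^2$. The limit belongs
to $\cH$ and is orthogonal to $\cH$, yet it is nonzero by
Proposition~\ref{L2}.
\end{proof}

\subsection{Inverting $\Box$ on sections}

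Fix an integer $l\ge1$ and a finite $p>\dim M$. For $r=0,1,2$ put
\[
|u|_r=\sum_{m\le r}\ \sum_{i_1,\dots,i_m}\|Y_{i_1}\cdots Y_{i_m}u\|_{W^{l,p}} .
\]
Let $\cY$ be the closure of the smooth sections of $E$ in the Banach space of
sections with $|u|_2<\infty$. By \eqref{step2} and Sobolev's theorem we have
continuous inclusions
\begin{equation}\label{incl}
\cY\subset W^{l+1,p}\subset\cC^l .
\end{equation}

\begin{prop}\label{iso}
The operator $\Box:\cY\cap K^\perp\to W^{l,p}\cap K^\perp$ is an isomorphism,
where $\perp$ refers to the $L^2$ product.
\end{prop}

\begin{proof}
Let $v$ be smooth and supported in a fixed compact subset of a chart. For
$|\alpha|\le l$,
\[
[\partial^\alpha,Y_jY_k]=[\partial^\alpha,Y_j]Y_k+[\partial^\alpha,Y_k]Y_j
+[Y_j,[\partial^\alpha,Y_k]] .
\]
Each bracket on the right has order at most $l$, so
$\|[\partial^\alpha,Y_jY_k]v\|_{L^p}\le C|v|_1$. Applying (A) to
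$\partial^\alpha v$ and using \eqref{box}, we obtain
$|v|_2\le C(|\Box v|_0+|v|_1)$. A partition of unity gives the same estimate
for global sections.

If $\varphi_t$ is the flow of $Y=Y_i$, Taylor's formula
\[
tYv=v\circ\varphi_t-v-\int_0^t(t-s)\,(Y^2v)\circ\varphi_s\,ds
\]
gives $|v|_1\le Ct|v|_2+Ct^{-1}|v|_0$ for small $t>0$. Consequently
\[
|u|_2\le C(|\Box u|_0+|u|_0),\qquad u\in\cY .
\]
The inclusion $\cY\subset W^{l,p}$ is compact by \eqref{incl}, and the kernel
of $\Box$ in $\cY$ is $K$ because $\langle\Box u,u\rangle=\|\db u\|^2$. So
$\Box$ is injective with closed range on $\cY\cap K^\perp$. The range lies in
$K^\perp$. By (B) it contains the smooth sections in $K^\perp$, and these are
dense in $W^{l,p}\cap K^\perp$.
\end{proof}

\section{Embedding the perturbed structure}\label{s3}

In view of \eqref{vanish}, Theorem~\ref{main} is contained in the following
statement, which has no cohomological hypothesis.

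\begin{thm}\label{general}
For every integer $l\ge1$ there is $\delta>0$ such that to each $\Phi$ with
$\|\Phi\|_{\cC^{l+1}}<\delta$ one can attach a $\cC^l$ embedding
$\cE_\Phi:M\to X$ and an element $\kappa(\Phi)\in\cH$, with these properties.

\emph{(i)} $\cE_\Phi\to\cE_0$ in $\cC^l$ as $\Phi\to0$ in $\cC^{l+1}$.

\emph{(ii)} If $\Phi$ is integrable, then $\cE_\Phi$ is a CR embedding of
$(M,H_{0,1}^\Phi)$ if and only if $\kappa(\Phi)=0$.
\end{thm}

\subsection{Reduction to an equation for a section}

For $x\in M$ and small $v\in E_x$, set $e(x,v)=\exp_{\cE_0(x)}(v+\bar v)$. Let
$\tau(x,v)$ be the parallel transport for the Chern connection from the fiber
of $T_{1,0}X$ at $e(x,v)$ back to $E_x$, along the curve $t\mapsto e(x,tv)$.
Both are smooth in $(x,v)$, and $\tau(x,v)$ is a complex linear isomorphism. In
holomorphic coordinates,
\begin{equation}\label{taylor}
e(x,v)=\cE_0(x)+v+O(|v|^2),\qquad \tau(x,0)=I .
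\end{equation}

A small section $\sigma$ of $E$ defines the map $F_\sigma(x)=e(x,\sigma(x))$.
Define an $E$-valued $(0,1)$-form $\omega=\omega(\Phi,\sigma)$ by
\[
\omega(\ol L)=\tau(x,\sigma(x))\,(dF_\sigma)^{1,0}\big(\ol L-\Phi(\ol L)\big).
\]
Thus $\omega=0$ if and only if $(dF_\sigma)^{1,0}$ vanishes on $H^\Phi_{0,1}$.
We take the charts of $M$ small enough that $F_\sigma$ maps each of them into a
fixed holomorphic chart of $X$. There
\begin{equation}\label{local}
\omega_j=\tau(x,\sigma)\,Z_jF_\sigma,\qquad Z_j=\ol L_j-\Phi(\ol L_j).
\end{equation}
Since $\ol L_j\cE_0=0$, formulas \eqref{taylor} and \eqref{local} show that
\begin{equation}\label{linear}
\omega(0,0)=0,\qquad \frac{d}{dt}\Big|_{t=0}\omega(0,t\sigma)=\db\sigma .
\end{equation}

\subsection{An implicit function argument}

Put $\cN(\Phi,\sigma)=\db^*\omega(\Phi,\sigma)$. The fields $Z_j$ are
horizontal. Hence, in a chart, $\omega$ and $\cN$ are smooth functions of $x$
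and of
\[
\Phi,\quad Y_i\Phi,\quad\sigma,\quad Y_i\sigma,\quad Y_iY_j\sigma .
\]
Each of these arguments is a bounded linear function of
$(\Phi,\sigma)\in\cC^{l+1}\times\cY$ with values in $W^{l,p}$. Because
$lp>\dim M$, the space $W^{l,p}$ is a Banach algebra on which composition with
a smooth function is a smooth operation. So $\omega$ and $\cN$ are smooth maps
from a neighborhood of $(0,0)$ into $W^{l,p}$, all spaces being regarded as
real Banach spaces.

For $h\in K$ we have $\langle\cN,h\rangle=\langle\omega,\db h\rangle=0$. We may
therefore view $\cN$ as a map, defined near the origin,
\[
\cN:\cC^{l+1}\times(\cY\cap K^\perp)\longrightarrow W^{l,p}\cap K^\perp .
\]
By \eqref{linear}, $\cN(0,0)=0$ and the derivative in $\sigma$ at $(0,0)$ is
$\Box$, which is invertible by Proposition~\ref{iso}. The implicit function
theorem provides a smooth map $\Phi\mapsto\sigma(\Phi)\in\cY$, with
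$\sigma(0)=0$, such that
\begin{equation}\label{gauge}
\db^*\omega(\Phi,\sigma(\Phi))=0 .
\end{equation}
We set
\[
\cE_\Phi=F_{\sigma(\Phi)},\qquad\kappa(\Phi)=\Pi\,\omega(\Phi,\sigma(\Phi)).
\]
Property (i) follows from \eqref{incl}. Embeddings of a compact manifold form
an open set in the $\cC^1$ topology, so $\cE_\Phi$ is an embedding for small
$\delta$.

\subsection{End of the proof}

Let $\Phi$ be integrable. Write $\sigma=\sigma(\Phi)$,
$\omega=\omega(\Phi,\sigma)$, $\tau=\tau(x,\sigma(x))$ and
$\rho=\|\Phi\|_{\cC^1}+\|\sigma\|_{\cC^1}$. Then $\rho$ is as small as we wish
if $\delta$ is small. By integrability,
\[
[Z_j,Z_k]=\sum_m\hat c_{jk}^m Z_m .
\]
Applying a smooth projection $T_\C M\to H_{0,1}$ which kills $H_{1,0}$, we see
that $\hat c^m_{jk}=c^m_{jk}+O(\rho)$. By \eqref{taylor}, $\tau-I$ and its
first derivatives are $O(\rho)$ as well.

The map $F_\sigma$ is of class $W^{2,p}$. So we may differentiate
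\eqref{local}, and we find, almost everywhere,
\[
Z_j\omega_k-Z_k\omega_j-\sum_m\hat c_{jk}^m\omega_m
=(Z_j\tau)\tau^{-1}\omega_k-(Z_k\tau)\tau^{-1}\omega_j .
\]
Compare this with \eqref{dbar}. The field $Z_j-\ol L_j$ is horizontal and of
size $O(\rho)$, so
\[
\|\db\omega\|\le C\rho\,\|\omega\|_H .
\]
As $\omega\in W^{1,2}$, Corollary~\ref{coercive} and \eqref{gauge} give
\[
\|\omega\|_H\le C\rho\,\|\omega\|_H+C\|\kappa(\Phi)\|,
\]
with $C$ independent of $\Phi$. Choose $\delta$ so that $C\rho<1$. Then
$\omega=0$ if and only if $\kappa(\Phi)=0$.

Finally, $\omega=0$ means that the kernel of $(d\cE_\Phi)^{1,0}$ contains
$H^\Phi_{0,1}$. The kernel of $(d\cE_0)^{1,0}$ has dimension $n$ everywhere,
so by (i) the kernel of $(d\cE_\Phi)^{1,0}$ has dimension at most $n$ for small
$\delta$. The inclusion is therefore an equality. This proves (ii), and with it
Theorems~\ref{general} and~\ref{main}.\qed

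\section{The case of projective space}\label{s4}

\subsection{Counterexamples}

In \cite[Section 4]{LT} the homogeneous coordinates of an embedding are treated
as CR functions. They are in fact sections of a line bundle, and this bundle
need not survive the perturbation.

A product already shows that (b) fails. Let $Q$ be the quadric of
Corollary~\ref{quadric} and $A$ an abelian surface. Then $Q\times A$ is a CR
submanifold of a projective space by the Segre embedding. Its Levi forms are
those of $Q$ extended by zero, so it is $2$-concave. It is classical that $A$
has arbitrarily small deformations $A'$, given by constant complex structures,
which are not projective. The CR manifold $Q\times A'$ is an integrable
horizontal perturbation of $Q\times A$. A $\cC^1$ CR embedding of it in $\CP^N$
would restrict to a holomorphic embedding of $A'$, which is impossible.

The next example has a nondegenerate Levi form.

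\begin{proof}[Proof of Theorem~\ref{counter}]
Let $A=\C^4/\Z[i]^4$, with complex structure $J$, and let
\[
\eta=dx_1\wedge dy_1+dx_2\wedge dy_2-dx_3\wedge dy_3-dx_4\wedge dy_4 .
\]
This integral $(1,1)$-form is the Chern form of a Hermitian holomorphic line
bundle $\mathcal L$. Let $\pi:M\to A$ be the unit circle bundle. It lies in the
projective manifold $\mathbb P(\mathcal L\oplus\cO)$. Normalize its connection
form $\theta$ by $d\theta=\pi^*\eta$, and let $T$ be the vertical field with
$\theta(T)=1$. The horizontal lifts $\tilde v,\tilde w$ of constant vector
fields satisfy
\begin{equation}\label{heis}
[\tilde v,\tilde w]=-\eta(v,w)T .
\end{equation}
They preserve the probability measure $\mu$ proportional to
$\theta\wedge\pi^*\eta^4$. The CR structure of $M$ is the lift of $T_{0,1}A$,
and by \eqref{heis} its Levi form has signature $(2,2)$.

Let $G\cong Sp(8,\R)$ be the group of real linear maps preserving $\eta$. For
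$g\in G$, the form $\eta$ has type $(1,1)$ for $J_g=gJg^{-1}$. By \eqref{heis},
the lift of the $(0,1)$-vectors of $J_g$ is an integrable CR structure. For $g$
near $I$ it is a horizontal perturbation, which tends to zero in $\cC^\infty$
as $g\to I$.

A constant $2$-form invariant under every $J_g$ is invariant under the normal
subgroup generated by $J$. This subgroup is $G$, so the form lies in $\R\eta$.
Hence, for each $\gamma\notin\R\eta$, the $g$ for which $\gamma$ is
$J_g$-invariant form a proper real analytic subset of the connected group $G$.
By Baire's theorem there are $g$ arbitrarily close to $I$ such that
\begin{equation}\label{generic}
\text{every rational $J_g$-invariant constant $2$-form lies in }\R\eta .
\end{equation}

For such a $g$, suppose that $F:M\to\CP^N$ is a $\cC^1$ CR embedding of the new
structure. Let $\Omega$ be the Fubini--Study form, with integral class, and
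define a constant $2$-form by
\[
\beta(v,w)=\int_M F^*\Omega(\tilde v,\tilde w)\,d\mu .
\]
Then $\beta$ is $J_g$-invariant and $\beta(v,J_gv)>0$ for $v\ne0$.

Multiplication by $\eta$ is injective on $H^1(A,\Q)$. By the Gysin sequence,
$\pi^*$ therefore maps $H^2(A,\Q)$ onto $H^2(M,\Q)$, and
$F^*[\Omega]=\pi^*[\gamma]$ for a rational constant form $\gamma$. If $F$ is
smooth, write $F^*\Omega=\pi^*\gamma+d\alpha$. By \eqref{heis},
\[
d\alpha(\tilde v,\tilde w)=\tilde v\big(\alpha(\tilde w)\big)
-\tilde w\big(\alpha(\tilde v)\big)+\eta(v,w)\,\alpha(T).
\]
The first two terms on the right have integral zero, so
$\beta\in\gamma+\R\eta$. This computation uses only the homotopy class of $F$.
It thus extends to $F$ of class $\cC^1$, by $\cC^1$ approximation with smooth
maps.

It follows that $\gamma$ is $J_g$-invariant. By \eqref{generic}, $\gamma$ and
hence $\beta$ are multiples of $\eta$. But $\eta(v,J_gv)$ takes both signs,
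while $\beta(v,J_gv)>0$. This is a contradiction.
\end{proof}

\subsection{Quadrics}

\begin{proof}[Proof of Corollary~\ref{quadric}]
The Levi form of $Q$ has signature $(a,b)$, so $Q$ is $2$-concave. We first
show that $\cH=0$ for $E=T_{1,0}\CP^{a+b+1}|_Q$.

The action $[z':z'']\mapsto[e^{it}z':z'']$ makes $Q$ a circle bundle over
$B=\CP^a\times\CP^b$. By the Euler sequence, $E$ is the pullback of the bundle
$V$ defined on $B$ by
\[
0\to\cO\xrightarrow{(z',z'')}\cO(1,0)^{a+1}\oplus\cO(0,1)^{b+1}\to V\to0 .
\]
The forms of weight $m\in\Z$ in the $\db$-complex of $E$ make up the Dolbeault
complex of $V(m,-m)$. Since $a,b\ge2$, K\"unneth's formula gives
$H^1(B,\cO(r,s))=0$ for all $r,s$. So $H^1(B,V(m,-m))$ is the kernel of
multiplication by $(z',z'')$ on $H^2(B,\cO(m,-m))$. For $m\le0$ this last group
is
\[
H^2(\CP^a,\cO(m))\otimes H^0(\CP^b,\cO(-m)),
\]
on which multiplication by any coordinate of $z''$ is injective. The case
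$m\ge0$ is symmetric. Hence all Fourier components of a form $h\in\cH$ are
exact. As $h$ is orthogonal to exact forms, $h=0$.

Now consider a CR structure which is $\cC^{l+3}$-close to the standard one. Its
contact distribution is the kernel of a form $\theta_1$ which is
$\cC^{l+3}$-close to the standard contact form $\theta_0$. We use Moser's proof
of Gray's theorem \cite{Gr}. Put $\theta_t=\theta_0+t(\theta_1-\theta_0)$, and
let $W_t\in\ker\theta_t$ be the vector field such that
$W_t\lrcorner\,d\theta_t+\theta_1-\theta_0$ vanishes on $\ker\theta_t$. This
field is small in $\cC^{l+2}$. Its time-one map $\varphi$ is
$\cC^{l+2}$-close to the identity and carries $\ker\theta_0$ to
$\ker\theta_1$. The pullback of the given structure by $\varphi$ is therefore
an integrable horizontal perturbation $\Phi$, small in $\cC^{l+1}$. Since
$\cH=0$, Theorem~\ref{general} shows that $\cE_\Phi\circ\varphi^{-1}$ is a CR
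embedding of class $\cC^l$.
\end{proof}

\end{document}
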